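# Convex curves do not have the largest convex hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1954 Schoenberg found the largest volume of the convex hull of a closed convex curve of given length in $\mathbb R^{2n}$. We show that his inequality fails without convexity for every $n\ge4$: the nondegenerate curve with frequencies $1,\dots,n-1,n+1$ has a larger hull. The analogous inequality for arcs fails in every odd dimension $d\ge 9$. In high dimensions the best convex curves fall short of the true maximum by an exponential factor.

## §0. Preliminaries and results

**Definition.** A closed curve or an arc in $\mathbb R^d$ is *convex* if it meets every hyperplane at most $d$ times. A smooth curve is *nondegenerate* if its first $d$ derivatives are everywhere linearly independent.

Convex curves tend to be the simplest, or the extremal, curves for whatever property one studies. For example, B. Shapiro [Sh] proved that all closed convex curves in a given dimension have homeomorphic discriminants. For $d$ even, one component of the complement to the discriminant of the dual curve consists of the hyperplanes missing the original curve, so it is polar to the convex hull. We study the size of this hull.

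The problem of maximizing the volume of the convex hull of a curve of given length goes back to [BF].

**Definition.** The *isoperimetric ratio* of a curve $\gamma\subset\mathbb R^d$ of length $L$ is
$$I(\gamma)=d!\,(d/L)^d\operatorname{vol}(\operatorname{conv}\gamma).$$
It is invariant under similarities. It equals $1$ for a path made of $d$ orthogonal segments of equal length.

**Notation.** For $n\ge2$ and $j\ge0$ consider the closed curve
$$\gamma_{n,j}(t)=\Big(e^{it},\frac{e^{2it}}2,\dots,\frac{e^{i(n-1)t}}{n-1},\frac{e^{i(n+j)t}}{n+j}\Big)\in\mathbb C^n=\mathbb R^{2n},\qquad 0\le t\le2\pi .$$
Its length is $2\pi\sqrt n$ for every $j$. Let $\hat\gamma_{n,j}(t)=(\gamma_{n,j}(t),\,t/\sqrt2)$ be the corresponding arc in $\mathbb R^{2n+1}$.

For convex curves the problem is solved.

**Theorem (Schoenberg [Sc], Nudel'man [Nu]).** *A closed convex curve in $\mathbb R^{2n}$ satisfies*
$$I(\gamma)\le\frac{(2n/\pi)^n}{n!},\tag{1}$$
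*with equality for $\gamma_{n,0}$. A convex arc satisfies the sharp inequalities*
$$I(\gamma)\le\frac{(2n+1)^{n+1/2}}{\pi^n\,n!}\ \text{ in }\mathbb R^{2n+1},\qquad I(\gamma)\le\frac{(4n/\pi)^n}{(2n-1)!!}\ \text{ in }\mathbb R^{2n}.\tag{2}$$

The case of arcs in $\mathbb R^3$ is due to Egerváry [Eg]. Volumes of other hulls of convex curves are studied in [SS]. By Stirling's formula, the $d$th roots of all three bounds tend to $\sqrt{2e/\pi}$ as the dimension $d$ grows.

In the plane (1) and (2) hold for all curves. Whether convexity can be dropped in higher dimensions is an old question, see [CFG, A28], [Za], [Ti]. We know of no earlier counterexample. The following proposition shows that it cannot be dropped.

**Main proposition.**

a) *For every $n\ge4$ the curve $\gamma_{n,1}$ violates (1) and the arc $\hat\gamma_{n,1}$ violates (2).*

b) *For every $M$ there is a $j$ such that $I(\gamma_{n,j})>M\cdot I(\gamma_{n,0})$ for all sufficiently large $n$.*

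c) *Let $I_d$ and $I_d^\circ$ be the suprema of $I$ over all arcs and over all closed curves in $\mathbb R^d$. Then $I_d^{1/d}$ and $(I_d^\circ)^{1/d}$ converge to a common limit $A$, and*
$$\sqrt{2e/\pi}<A\le\sqrt e .$$
*Thus, for large $d$, the maximal volume exceeds the bounds (1) and (2) by a factor $(\rho+o(1))^d$, where $1<\rho\le\sqrt{\pi/2}$.*

**Example.** In $\mathbb R^8$ the curve with frequencies $1,2,3,5$ has the same length as Schoenberg's curve with frequencies $1,2,3,4$, and a larger convex hull.

**Remark.** The curve $\gamma_{n,1}$ is as close to being convex as one could ask. It is embedded, it has constant curvatures, and it is nondegenerate by the Vandermonde formula. It is a projection of the convex curve $\gamma_{n+1,0}$, so it meets every hyperplane at most $2n+2$ times.

The idea of the proof is to fix the first $n-1$ complex coordinates of a point of the hull. For $\gamma_{n,0}$ the last coordinate then ranges over a disc. If one frequency is skipped, the corresponding moment becomes a free parameter. This enlarges the fiber by a factor whose mean stays away from $1$. The price of the higher frequency is the factor $(n/(n+1))^2$, which tends to $1$.

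Two questions remain open here.

**Problem 1.** Does (1) hold for all closed curves in $\mathbb R^4$ and $\mathbb R^6$, and does (2) hold for all arcs in $\mathbb R^3$?

Rough numerical estimates, not used below, give $I(\gamma_{n,1})/I(\gamma_{n,0})\approx0.86$ for $n=2$ and $\approx0.96$ for $n=3$.

**Problem 2.** Find the constant $A$.

## §1. Proofs

### Convex hulls and Schur parameters

**Definition.** A *Schur function* is a holomorphic function $f$ on the open unit disc $\mathbb D$ with $|f|\le1$. The *moments* of a probability measure $\mu$ on the circle are $m_k=\int e^{ikt}d\mu$. We write $[z^j]F$ for the $j$th Taylor coefficient of $F$.

**1.1. Theorem (Herglotz, Schur; see [Si, §1.3]).** *The formula $\sum_{k\ge0}m_kz^k=1/(1-zf_0)$ gives a bijection between probability measures on the circle and Schur functions $f_0$.*

*Let $f_k$ be a Schur function and $\alpha_k=f_k(0)$. Then either $|\alpha_k|=1$ and $f_k$ is constant, or $\alpha_k\in\mathbb D$ and*
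$$f_k=\frac{\alpha_k+zf_{k+1}}{1+\bar\alpha_kzf_{k+1}}$$
*for a unique Schur function $f_{k+1}$. Every pair consisting of an $\alpha_k\in\mathbb D$ and a Schur function $f_{k+1}$ occurs.*

**Notation.** The *step with parameter $\alpha$* is the following operation on pairs of polynomials:
$$(P,Q)\mapsto(zP-\bar\alpha Q,\ Q-\alpha zP).$$
It preserves $Q(0)$. Let $(P_k,Q_k)$ be obtained from $(1,1)$ by the steps with parameters $\alpha_0,\dots,\alpha_{k-1}$. Put $r_k=\prod_{l<k}(1-|\alpha_l|^2)$.

**1.2. Lemma.** *Fix $\alpha_0,\dots,\alpha_{k-1}\in\mathbb D$, and let $\tilde m_l$ be the moments corresponding to $f_k=0$. The moments corresponding to $f_k=f$ are given by*
$$\sum_l(m_l-\tilde m_l)z^l=\frac{r_kz^{k+1}f}{Q_k(Q_k-zP_kf)}.$$

*Proof.* We claim that for any two choices $f_k,\tilde f_k$ the generating series of the moments differ by
$$\frac{r_kz^{k+1}(f_k-\tilde f_k)}{(Q_k-zP_kf_k)(Q_k-zP_k\tilde f_k)}.$$
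This is clear for $k=0$. The induction step follows from the identities
$$Q_k-zP_kf_k=\frac{Q_{k+1}-zP_{k+1}f_{k+1}}{1+\bar\alpha_kzf_{k+1}},$$
$$f_k-\tilde f_k=\frac{z(1-|\alpha_k|^2)(f_{k+1}-\tilde f_{k+1})}{(1+\bar\alpha_kzf_{k+1})(1+\bar\alpha_kz\tilde f_{k+1})}.$$
Now take $\tilde f_k=0$. ∎

**Notation.** Fix $n$ and put $P=P_{n-1}$, $Q=Q_{n-1}$. Define
$$S_j=\Big\{[z^j]\frac{f}{Q(Q-zPf)}\ :\ f\text{ a Schur function}\Big\}\subset\mathbb C,\qquad s_j=\frac{\operatorname{area}S_j}{\pi}.$$
We number the parameters backwards, setting $a_i=\alpha_{n-1-i}$ for $1\le i\le n-1$. The symbol $\mathbf E$ denotes expectation when the $a_i$ are independent and $a_i$ has density proportional to $(1-|a_i|^2)^{2i}$ on $\mathbb D$. The law of $a_i$ does not depend on $n$, and
$$\mathbf E|a_i|^{2s}=\frac{s!}{(2i+2)(2i+3)\cdots(2i+s+1)}.\tag{3}$$

That a uniformly distributed point of the moment space has independent Schur parameters is well known, see [GR]. We need the following variant.

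**1.3. Corollary.** *The sets $S_j$ are compact and convex, and*
$$\frac{I(\gamma_{n,j})}{I(\gamma_{n,0})}=\Big(\frac n{n+j}\Big)^2\,\mathbf E\,s_j .$$

*Proof.* Let $M_j$ be the convex body of all vectors $(m_1,\dots,m_{n-1},m_{n+j})$. The hull of $\gamma_{n,j}$ is obtained from $M_j$ by dividing each coordinate $m_k$ by $k$. Since the lengths agree, it suffices to show that $\operatorname{vol}M_j/\operatorname{vol}M_0=\mathbf E s_j$.

By 1.2, $m_{k+1}$ equals $r_k\alpha_k$ plus a smooth function of $\alpha_0,\dots,\alpha_{k-1}$. Hence the map $(\alpha_0,\dots,\alpha_{n-2})\mapsto(m_1,\dots,m_{n-1})$ is injective on $\mathbb D^{n-1}$, with real Jacobian $\prod_{k\le n-2}r_k^2$. The measures with $|\alpha_k|=1$ for some $k\le n-2$ give only a null set of vectors $(m_1,\dots,m_{n-1})$.

By 1.2 again, the fiber of $M_j$ over the point with given parameters is a translate of $r_{n-1}S_j$. So $S_j$ is compact and convex, and
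$$\operatorname{vol}M_j=\pi\int_{\mathbb D^{n-1}}s_j\prod_{k\le n-1}r_k^2=\pi\int_{\mathbb D^{n-1}}s_j\prod_{i=1}^{n-1}(1-|a_i|^2)^{2i}.$$
Finally, $S_0$ is the closed unit disc, so $s_0=1$. ∎

### Skipping one frequency

By 1.1, Schur functions have expansions $f=\alpha+(1-|\alpha|^2)\alpha'z+\cdots$, where $|\alpha|,|\alpha'|\le1$ are arbitrary. Therefore $S_1$ consists of the points
$$-2Q'(0)\alpha+P(0)\alpha^2+(1-|\alpha|^2)\alpha'.$$
The recursion gives
$$P(0)=-\bar a_1,\qquad Q'(0)=a_1\bar a_2+\dots+a_{n-2}\bar a_{n-1}-a_{n-1}.\tag{4}$$

**Notation.** Put $u=|Q'(0)|$ and $c=|a_1|$. We also write $v=u^2$, $x=c^2$ and $w=v/(1-x)$.

After rotating $\alpha$, $\alpha'$ and the plane, we may assume that
$$S_1=\{2u\alpha+c\alpha^2+(1-|\alpha|^2)\alpha'\ :\ |\alpha|,|\alpha'|\le1\}.$$

**1.4. Lemma.** *One has $s_1\ge G(u,c)$, where*
$$G(u,c)=\begin{cases}(1+w)^2,&u\le1-c,\\[2pt] \Big(\dfrac{u+c}{1+c}\Big)^2\big(4+2(u+c-1)^2\big),&1-c\le u\le1,\\[4pt] 4u^2+2c^2,&u\ge1.\end{cases}$$
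*The function $G$ is continuous and nondecreasing in $c$.*

*Proof.* Take $\beta,\eta\ge0$ with $\beta+\eta\le1$. For $|\zeta|=1$ set $\alpha=\eta+\beta\zeta$ and $\alpha'=\zeta$. The corresponding point of $S_1$ is $\mathrm{const}+R\zeta+D\zeta^2$, where
$$R=1+2u\beta+2c\eta\beta-\eta^2-\beta^2,\qquad D=\beta(c\beta-\eta).$$
Since $S_1$ is convex, it contains the image of $\mathbb D$ under this polynomial. If $R>0$ and $R\ge2|D|$, the polynomial is injective on $\mathbb D$, and so $s_1\ge R^2+2D^2$.

In the three ranges we make the following choices.

- For $u\le1-c$ take $\beta=u/(1-c^2)$ and $\eta=c\beta$. Then $R=1+w$ and $D=0$.
- For $1-c\le u\le1$ take $\beta=(u+c)/(1+c)$ and $\eta=1-\beta$. Then $R=2\beta$ and $D=\beta(u+c-1)$.
- For $u\ge1$ take $\beta=1$ and $\eta=0$. Then $R=2u$ and $D=c$.

The formulas for $G$ agree at $u=1-c$ and at $u=1$, and each is nondecreasing in $c$ on its range. ∎

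**1.5. Lemma.**

a) *If $c\le23/33$, then $G\ge1+2w$.*

b) *If $c\le1/2$, then $G\ge1+2w+(1-2x)\big(w^2-\frac4{27}w^3\big)$.*

*Proof.* Both claims are clear for $u\le1-c$. For the other ranges we use the identity
$$4v+2x=1+2w+(1-2x)(2w-1).\tag{5}$$

a) For $u\ge1$ the claim follows from (5), because $x<1/2$ and $w\ge1$. In the middle range put $k=u+c-1\ge0$ and $\delta=1-c\ge10/33$. Then
$$(1+c)^2(G-1-2w)=\delta^2+4\delta k+(8-4/\delta)k^2+4k^3+2k^4 .$$
The right side is at least
$$0.075+1.2k-5.2k^2+4k^3+2k^4=(k-\tfrac12)^2(2k^2+6k+0.3)\ge0 .$$

b) Write $t_+=\max(t,0)$. We have $(w-1)_+^2\le\frac4{27}w^3$, and so
$$2w-1+(1-w)_+^2=w^2-(w-1)_+^2\ge w^2-\tfrac4{27}w^3 .$$
By (5) it is therefore enough to prove that
$$G-4v-2x\ge(1-2x)(1-w)_+^2 .$$
For $u\ge1$ both sides vanish. In the middle range put $y=1-u$, so that $0\le y\le c\le1/2$. Then
$$\begin{aligned}(1+c)^2(G-4v-2x)&=4c(1+c)(1-2c)y+(2+4c+8c^2)y^2-(4+8c)y^3+2y^4\\&\ge(6-4c-8c^2)y^2\ \ge\ 4(1-2x)y^2 .\end{aligned}$$
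Here we used $cy\ge y^2$ in the first term and $y^3\le cy^2$ in the third. On the other hand,
$$1-w=\frac{2y-y^2-c^2}{1-c^2}\le\frac{2y-2yc}{1-c^2}=\frac{2y}{1+c}.$$
The two estimates together give the claim. ∎

**1.6. Lemma.** *For every $n\ge4$ one has $\mathbf E s_1>(1+1/n)^2$.*

*Proof.* The variable $x$ has density $3(1-x)^2$ on $[0,1]$. The arguments of the $n-1$ summands of $Q'(0)$ in (4) are uniform, independent of each other, and independent of the moduli $|a_i|$. Hence (3) gives
$$\mathbf E(v\mid x)=\frac x6+\sum_{i=2}^{n-2}\frac1{(2i+2)(2i+4)}+\frac1{2n}=\frac x6+\frac1{12}+\frac1{4n}.$$

Put $\varepsilon=1-(23/33)^2=560/1089$ and $\sigma=2/\max(1-x,\varepsilon)$. By 1.5 a) and the monotonicity of $G$ in $c$, we have $G\ge1+\sigma v$ for all $u$ and $c$. Direct integration gives
$$\mathbf E\sigma=3-\varepsilon^2>2.7355,\qquad \mathbf E(\sigma x)=1-\varepsilon^2+\varepsilon^3/2>0.8035 .$$
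Therefore
$$\mathbf E s_1\ge\mathbf E(1+\sigma v)>1.3618+\frac{0.6838}n.\tag{6}$$
This exceeds $(1+1/n)^2$ when $0.3618>1.3162/n+1/n^2$, which holds for all $n\ge5$.

Now let $n=4$. The squared moduli of the three summands in (4) are
$$t_1=x|a_2|^2,\qquad t_2=|a_2|^2|a_3|^2,\qquad t_3=|a_3|^2 .$$
Averaging over the arguments replaces $v^2$ and $v^3$ by
$$\sum t_i^2+4\sum_{i<l}t_it_l\qquad\text{and}\qquad\sum t_i^3+9\sum_{i\ne l}t_i^2t_l+36\,t_1t_2t_3 .$$
By (3), the first three moments of $|a_2|^2$ are $\frac16,\frac1{21},\frac1{56}$, and those of $|a_3|^2$ are $\frac18,\frac1{36},\frac1{120}$. This gives
$$\mathbf E(v^2\mid x)=\frac{4+9x+4x^2}{84},\qquad\mathbf E(v^3\mid x)=\frac{11+42x+33x^2+8x^3}{448}.$$

For $x\le1/4$ we have $\sigma v=2w$. So by 1.5 b) we may add to the right side of (6) the quantity
$$\int_0^{1/4}3(1-2x)\,\mathbf E(v^2\mid x)\,dx-\frac49\int_0^{1/4}\frac{1-2x}{1-x}\,\mathbf E(v^3\mid x)\,dx .$$
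The first term equals $\frac1{28}\big(\frac34+\frac3{16}+\frac5{384}\big)>0.0339$. In the second we use
$$\frac{1-2x}{1-x}\le1-x,\qquad(1-x)(11+42x+33x^2+8x^3)\le11+31x .$$
It is thus at most $\frac1{1008}\big(\frac{11}4+\frac{31}{32}\big)<0.0037$. Altogether
$$\mathbf E s_1>1.5327+0.0339-0.0037=1.5629>25/16.\qquad∎$$

### Skipping many frequencies

**Notation.** For $N\ge1$ let $(p,q)$ be obtained from $(0,1)$ by the steps with parameters $a_N,\dots,a_1$, in this order. A step with parameter $a$ turns $|q|^2-|p|^2$ into $(1-|a|^2)(|q|^2-|zp|^2)$. So $|p|<|q|$ on $\overline{\mathbb D}$ at every stage, and in particular $q$ has no zeros there. Put
$$W_N=\mathbf E\ \frac1{2\pi}\int_0^{2\pi}\frac{dt}{|q(e^{it})|^2}.$$

**1.7. Lemma.** *If $M<W_N^2$, then $\mathbf E s_j>M$ for all sufficiently large $j$ and all $n>N+j$.*

*Proof.* We first bound $s_j$ pointwise. Let $g$ be a Schur function. Substituting $f=\zeta g$ in the definition of $S_j$ gives a polynomial map $\varphi:\mathbb D\to S_j$ with $\varphi'(0)=[z^j](gQ^{-2})$.

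If $\varphi$ is not constant, let $\psi$ be a conformal map of $\mathbb D$ onto the interior of $S_j$ with $\psi(0)=\varphi(0)$. The area formula gives $s_j\ge|\psi'(0)|^2$, and the Schwarz lemma gives $|\psi'(0)|\ge|\varphi'(0)|$. So in all cases
$$s_j\ge\big|[z^j](gQ^{-2})\big|^2.\tag{7}$$

Next we average over the parameters other than $a_1,\dots,a_N$. Put $k=n-1-N\ge j$. Steps are linear, so $Q=qQ_k+\tilde qP_k$, where $\tilde q$ depends only on $a_1,\dots,a_N$ and $\tilde q(0)=0$. As formal power series,
$$Q^{-2}=\sum_{l\ge0}(-1)^l(l+1)\,q^{-2-l}\,\tilde q^{\,l}\,P_k^l\,Q_k^{-2-l}.$$

For $|\lambda|=1$ the substitution $\alpha_s\mapsto\lambda^{s+1}\alpha_s$, $s<k$, preserves the law of the parameters. It turns $P_k(z)$ and $Q_k(z)$ into $\lambda^{-k}P_k(\lambda z)$ and $Q_k(\lambda z)$. Hence $\mathbf E(P_k^lQ_k^{-2-l})$ is a multiple of $z^{kl}$, and it equals $1$ for $l=0$. It follows that
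$$\mathbf E(Q^{-2}\mid a_1,\dots,a_N)\equiv q^{-2}\pmod{z^{j+1}}.$$

Apply Jensen's inequality to (7) conditionally on $a_1,\dots,a_N$, and then take the supremum over $g$. We get
$$\mathbf E s_j\ge\mathbf E\,\Lambda_j^2,\qquad\text{where }\Lambda_j=\sup_g\big|[z^j](gq^{-2})\big| .$$
The right side does not depend on $n$.

We estimate $\Lambda_j$ with the test functions of Landau [La]. Let $h$ be a Taylor polynomial of $1/q$ of degree so large that $h$ has no zeros in $\overline{\mathbb D}$. For $j\ge\deg h$ the function $g(z)=z^j\,\overline{h(1/\bar z)}/h(z)$ is a Schur function, and
$$[z^j](gq^{-2})=\frac1{2\pi}\int_0^{2\pi}q^{-2}\,\frac{\bar h}{h}\,dt .$$
As $h\to1/q$, the integrand tends uniformly to $|q|^{-2}$. So $\liminf_j\Lambda_j\ge\frac1{2\pi}\int|q|^{-2}dt$. Fatou's lemma and Jensen's inequality now give $\liminf_j\mathbf E\Lambda_j^2\ge W_N^2$. ∎

**1.8. Lemma.** *One has $W_N\ge\frac{15}{16}+\frac18\sum_{i=1}^N\frac1{i+1}$. In particular, $W_N\to\infty$.*

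*Proof.* Fix $z$ with $|z|=1$. For $0\le i\le N$ let $(p_i,q_i)$ be the pair obtained from $(0,1)$ by the steps with parameters $a_N,\dots,a_{i+1}$. Put
$$X_i=\mathbf E|q_i|^{-2},\qquad Y_i=\mathbf E|p_i/q_i^2|^2 .$$
Then $X_N=1$, $Y_N=0$ and $q_0=q$.

Write $a=a_i$ and $\omega=zp_i/q_i$, so that $|\omega|<1$. We have
$$\frac1{q_{i-1}}=\frac1{q_i}\sum_{l\ge0}(a\omega)^l,\qquad\frac{p_{i-1}}{q_{i-1}^2}=\frac{\omega-\bar a}{q_i}\sum_{l\ge0}(l+1)(a\omega)^l .$$
Regard both as Fourier series in $\arg a$. The two lowest terms of the first are $1/q_i$ and $a\omega/q_i$. The two lowest terms of the second are $-\bar a/q_i$ and $(1-2|a|^2)\omega/q_i$.

Let $\mu_i=\mathbf E|a_i|^2=1/(2i+2)$. Since $a_i$ is independent of $(p_i,q_i)$, Parseval's identity gives
$$X_{i-1}\ge X_i+\mu_iY_i,\qquad Y_{i-1}\ge\mu_iX_i+(1-4\mu_i)Y_i .$$
So $X_i\ge1$ for all $i$, and therefore $\frac14-Y_{i-1}\le\frac{i-1}{i+1}\big(\frac14-Y_i\big)$. By descending induction,
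$$Y_i\ge\frac14\Big(1-\frac{i(i+1)}{N(N+1)}\Big).$$
Hence
$$X_0\ge1+\sum_{i=1}^N\mu_iY_i\ge1+\frac18\sum_{i=1}^N\frac1{i+1}-\frac1{16}.$$
It remains to integrate over $z$. ∎

### Arcs, concatenation and an upper bound

**1.9. Lemma.**

a) *One has*
$$I(\hat\gamma_{n,j})\ge\frac{I(\gamma_{n,j})}{I(\gamma_{n,0})}\cdot\frac{(2n+1)^{n+1/2}}{\pi^n\,n!}.$$

b) *Let $\gamma_1\subset\mathbb R^{d_1}$ and $\gamma_2\subset\mathbb R^{d_2}$ be arcs of lengths $d_1$ and $d_2$. Their concatenation $\gamma$ in $\mathbb R^{d_1}\oplus\mathbb R^{d_2}$ satisfies $I(\gamma)=I(\gamma_1)I(\gamma_2)$.*

*Proof.* a) The hull of $\hat\gamma_{n,j}$ projects onto $K=\operatorname{conv}\gamma_{n,j}$. The length of its vertical chords is a nonnegative concave function on $K$. At the point $\gamma_{n,j}(0)$ it is at least $h=\sqrt2\,\pi$.

So for $0\le s\le1$ this function is at least $sh$ on a homothetic copy of $K$ with ratio $1-s$. Integrating over $s$, we see that the hull has volume at least $h\operatorname{vol}K/(2n+1)$.

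The length of $\hat\gamma_{n,j}$ is $\pi\sqrt{2(2n+1)}$. Substituting, we get
$$I(\hat\gamma_{n,j})\ge I(\gamma_{n,j})\,\frac{(2n+1)^{n+1/2}}{(2n)^n}.$$
Now use $I(\gamma_{n,0})=(2n/\pi)^n/n!$.

b) Place the common endpoint at the origin, and let $K_i=\operatorname{conv}\gamma_i$. Then $\operatorname{conv}\gamma=\bigcup_{0\le s\le1}sK_1\times(1-s)K_2$. Its volume is
$$\operatorname{vol}K_1\operatorname{vol}K_2\int_0^1(1-s)^{d_2}\,d(s^{d_1})=\frac{d_1!\,d_2!}{(d_1+d_2)!}\operatorname{vol}K_1\operatorname{vol}K_2.\qquad∎$$

We claim no novelty for the next estimate, compare [Ti]. A proof is included for completeness.

**1.10. Lemma.** *Every rectifiable curve in $\mathbb R^d$ satisfies $I(\gamma)\le\sqrt{d^d/d!}\le e^{d/2}$.*

*Proof.* By approximation we may assume that $\gamma$ is a polygonal path with edge vectors $e_1,\dots,e_m$. We first show that
$$d!\operatorname{vol}(\operatorname{conv}\gamma)\le\sum_{|J|=d}|\det(e_i)_{i\in J}|.\tag{8}$$

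If the edges do not span $\mathbb R^d$, both sides vanish. Otherwise call an edge *essential* if it is not in the span of the others, and use induction on the number of inessential edges. If there are none, the hull is a simplex and (8) is an equality.

Let $e$ be an inessential edge. If $e=0$, we delete it. Otherwise let $F(t)$ be the volume of the hull after $e$ is replaced by $te$. All vertices move parallel to $e$ with constant speeds, so $F$ is convex by the theorem of Rogers and Shephard [RS]. Therefore
$$F(1)\le F(0)+\lim_{t\to\infty}F(t)/t .$$

The term $F(0)$ is the volume for the path with $e$ deleted. To identify the limit, apply the linear map that fixes $e^\perp$ and divides $e$ by $t$. The limit is then the volume for the path in which $e$ is kept and all other edges are projected to $e^\perp$.

In both new paths essential edges remain essential, and in the second $e$ becomes essential. So both satisfy (8). Their right sides are the sums over $J$ omitting $e$ and over $J$ containing $e$. This proves (8).

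Now write $e_i=l_i\tau_i$ with $|\tau_i|=1$ and $\sum l_i=L$. By the Cauchy–Schwarz inequality and the Cauchy–Binet formula, the square of the right side of (8) is at most
$$\Big(\sum_{|J|=d}\prod_{i\in J}l_i\Big)\det\Big(\sum_il_i\tau_i\tau_i^{T}\Big)\le\frac{L^d}{d!}\Big(\frac Ld\Big)^d .$$
The last step uses that the matrix is positive semidefinite with trace $L$. This is the required bound. ∎

### Proof of the main proposition

a) By 1.3 and 1.6, $I(\gamma_{n,1})>I(\gamma_{n,0})$ for all $n\ge4$. So $\gamma_{n,1}$ violates (1). By 1.9 a), the arc $\hat\gamma_{n,1}$ violates (2).

b) By 1.8 we can choose $N$ with $W_N^2>2M$, where we may assume $M>0$. By 1.7 there is a $j$ such that $\mathbf E s_j>2M$ for all $n>N+j$. Since $(n/(n+j))^2\to1$, the claim follows from 1.3.

c) By 1.9 b), $I_{d+d'}\ge I_dI_{d'}$. By 1.10, $I_d\le e^{d/2}$. Fekete's lemma shows that $I_d^{1/d}$ converges to
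$$A=\sup_dI_d^{1/d}\le\sqrt e .$$

Apply b) with $M=2$. By 1.9 a) and Stirling's formula, for large $n$ we have
$$I_{2n+1}>2\,\frac{(2n+1)^{n+1/2}}{\pi^n\,n!}=\big(\sqrt2+o(1)\big)\Big(\frac{2e}\pi\Big)^{(2n+1)/2}.$$
So $I_d^{1/d}>\sqrt{2e/\pi}$ for some $d$, and therefore $A>\sqrt{2e/\pi}$.

It is left to treat closed curves. Clearly $I_d^\circ\le I_d$. Fix an arc $\gamma$ of length $d_0$ in $\mathbb R^{d_0}$. For large $d$ concatenate $k=\lfloor d/d_0\rfloor$ copies of $\gamma$ and $d-kd_0$ unit segments, lying in mutually orthogonal subspaces of $\mathbb R^d$.

The resulting arc has length $d$, and by 1.9 b) its ratio is $I(\gamma)^k$. By orthogonality, its endpoints are at distance $O(\sqrt d)$. Joining them by a segment does not change the hull, so
$$I_d^\circ\ge I(\gamma)^k\big(1+O(d^{-1/2})\big)^{-d}.$$
Thus $\liminf_d(I_d^\circ)^{1/d}\ge I(\gamma)^{1/d_0}$. Taking the supremum over $\gamma$ and $d_0$ gives $\lim_d(I_d^\circ)^{1/d}=A$. The last assertion holds with $\rho=A/\sqrt{2e/\pi}$. ∎
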